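\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\sd}{\rtimes}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Recognizing Artin-Schreier-Mumford curves]{Recognizing Artin-Schreier-Mumford curves \\ by their number of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cornelissen and Kato identifies the Mumford curves of genus $g$ in characteristic $p>0$ that have $2\sqrt{g}(\sqrt{g}+1)^2$ automorphisms. We give a short proof, based on the Hurwitz formula, which needs no classification of finite or discontinuous subgroups of $PGL(2)$. The original statement is false for $g=9$, and for $g=4$ if $p\neq 3$. The proof covers all other cases.
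\end{abstract}

\maketitle

\section{Introduction}

When a compact Riemann surface of genus $g\geq 2$ has $84(g-1)$ automorphisms, the Hurwitz formula alone determines the stabilizers of its points. For Mumford curves in positive characteristic, the corresponding information has been obtained from a long classification of trees of finite groups. This note shows that, for the theorem of Cornelissen and Kato \cite{CK}, the Hurwitz formula again does most of the work, and that a single stabilizer then yields the equation of the curve.

Let $(k,|\cdot|)$ be a complete non-archimedean valued field of characteristic $p>0$, and $K$ the completion of its algebraic closure. A Mumford curve $X$ of genus $g\geq 2$ over $k$ is an analytic quotient $\Gamma\backslash\Omega$, where $\Gamma\subset PGL(2,k)$ is a Schottky group of rank $g$ and $\Omega\subset\PP^1$ is the complement of its limit set (\cite{Mumford}, \cite{GvdP}). All components of its stable reduction are rational. One has $\Aut(X)=N/\Gamma$, where $N$ is the normalizer of $\Gamma$ (\cite{GvdP}, VII.1). Since the normalizer in $PGL(2,K)$ permutes the limit points, which are $k$-rational, it does not matter whether automorphisms are counted over $k$ or over $K$. Put
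$$F(g):=2\sqrt{g}(\sqrt{g}+1)^2 .$$
For $q=p^t>2$ and $c\in k^*$, the smooth projective curve with affine equation
\begin{equation}\label{asm}
X_{t,c}\ :\ (x^q-x)(y^q-y)=c
\end{equation}
has genus $g=(q-1)^2$. The translations by $\FF_q^2$, the maps $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ for $\zeta\in\FF_q^*$, and the exchange of $x$ and $y$ generate a group of order $2q^2(q-1)=F(g)$. The curves with $|c|<1$ are the \emph{Artin-Schreier-Mumford curves} of \cite{CKK}. The main theorem of \cite{CK} says that, for $g\notin\{5,6,7,8\}$, there are no other Mumford curves with $F(g)$ automorphisms.

\begin{remark}
Two corrections have to be taken into account. First, $F(g)$ is not the maximal number of automorphisms, as was believed at the time; the correct bound is due to van der Put and Voskuil (\cite{PV}, cf.\ \cite{CKKcorr}). We use neither bound. Secondly, the genera to be excluded are not $5,\dots,8$, where $F(g)$ is irrational, but $4$ and $9$, where $F(g)=12(g-1)$. The failure for $(g,p)=(4,2)$ is recorded in \cite{Err}. Remark \ref{counter} gives a counterexample for every pair $(g,p)$ left out below.
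\end{remark}

The proof in \cite{CK} takes the structure of $N$, and the fact that $\sqrt g+1$ is a power of $p$, from the classification of normalizers in \cite{CKK}, \S\S 2--6, which was later corrected in \cite{PV}. Other characterizations of the curves (\ref{asm}) are for odd $p$, and assume something about the structure of the group (\cite{AK}, \cite{MZ}), or that it is solvable and $g$ is large (\cite{Kaz}). We start from the order of the group alone, and prove:

\begin{theorem}
Let $X$ be a Mumford curve of genus $g\geq 2$ over $k$, and $A\subseteq\Aut(X)$ a subgroup of order $F(g)$. Assume that $g\neq 9$, and that $p=3$ if $g=4$. Then $\sqrt g+1=p^t$ for an integer $t$, and $X$ is isomorphic over $k$ to $X_{t,c}$ for some $c\in k$ with $0<|c|<1$.
\end{theorem}

Besides standard facts on ramification and reduction, the proof uses two classical results.
\begin{itemize}
\item \emph{Riemann's inequality} (\cite{St}, 3.11.4): if a function field over $K$ is the compositum of two rational subfields of index $d$, its genus is at most $(d-1)^2$.
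\item \emph{Invariance of the fundamental group} (\cite{SGA}, X.1.8): if $Z$ is a smooth projective curve over $\bar\FF_p$, every finite \'etale cover of $Z_K$ comes from one of $Z$.
\end{itemize}
The division into ramification types used below goes back to Stichtenoth \cite{St73} and Nakajima \cite{Nak}, and removing ramification by a base change is Abhyankar's device. Rigidity of covers with little ramification has been studied by deformation theory in \cite{CKdef}, \cite{Kon} and \cite{Pries}; the instance that we need is proved directly.

\section{Proof of the theorem}

Since $F(g)=2(g+1)\sqrt g+4g$ is an integer, $g=n^2$ for an integer $n$, and $|A|=2n(n+1)^2$. By hypothesis, either $n\geq 4$ or $(n,p)=(2,3)$. We work over $K$ unless $k$ is mentioned. Only the following two well-known properties of Mumford curves are needed.

\smallskip

(M1) \emph{Every point $P\in X$ has a formal local parameter $1/z$ in which its stabilizer takes the form
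$$A_P=\{z\mapsto \zeta z+v \ :\ \zeta\in\mu_m,\ v\in V\},$$
where $p\nmid m$ and $V\subset K$ is a finite vector space over $\FF_p(\mu_m)$.}

Indeed, $\Omega\to X$ is a local isomorphism, and $A_P$ lifts to a finite subgroup of $N$ fixing a point above $P$. With that point at $z=\infty$, this is a finite group of affine maps. If its group $\mu_m$ of multipliers is non-trivial, put the origin at the fixed point of an element whose multiplier generates $\mu_m$.

We say that $P$ has \emph{type} $(q,m)$, where $q=|V|$. Note that $m\mid q-1$. The point is \emph{tame} if $q=1$ and \emph{wild} otherwise. A non-trivial translation changes $1/z$ in order exactly two, so it contributes $2$ to the different exponent at $P$. The other non-trivial elements contribute $1$, so this exponent is $qm+q-2$.

\smallskip

(M2) \emph{If $X$ dominates a curve $Y$, then no reduction of $Y$ has a component of positive geometric genus.}

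Indeed, such a component defines a valuation on $K(Y)$. By L\"uroth's theorem, an extension of it to $K(X)$ again has a residue field of positive genus. It would therefore give a non-rational component of the stable reduction of $X$.

\smallskip

The first step is to find one large stabilizer.

\begin{proposition}\label{prop1}
The number $q=n+1$ is a power of $p$, and $X$ has a point of type $(q,q-1)$.
\end{proposition}

\begin{proof}
Put
$$\phi(j)=\frac{j-1}{j(j+1)}=\frac{2}{j+1}-\frac1j ,$$
so that $\phi(1)=0$ and $\frac16=\phi(2)=\phi(3)>\phi(4)>\phi(5)>\cdots$. Let $g_0$ be the genus of $A\backslash X$, and $(q_i,m_i)$ the types above its branch points. The Hurwitz formula reads
\begin{equation}\label{hurwitz}
\phi(n)=\frac{2g-2}{|A|}=2g_0-2+\sum_i\Bigl(1+\frac{q_i-2}{q_im_i}\Bigr).
\end{equation}
A tame summand is $1-1/m_i\geq\frac12$, and a wild one lies in $[1,2)$. As $0<\phi(n)\leq\frac16$, we get $g_0=0$, and the sum lies in $(2,2+\frac16]$. The branch locus is therefore one of the following:
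\begin{itemize}
\item[(a)] three tame points;
\item[(b)] one wild and one tame point;
\item[(c)] one wild point and two tame points of index $2$;
\item[(d)] two wild points.
\end{itemize}
For any other configuration with sum greater than $2$, the sum is at least $2+\frac16$, and equality requires a tame point of index $3$. That is excluded, since $\phi(n)=\frac16$ only if $p=3$.

\begin{lemma}
Case \textup{(a)} does not occur. In case \textup{(b)}, the space $V$ at a wild point has dimension at least $2$ over $\FF_p(\mu_m)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $L=K(X)$ and $L^A=K(u)$. We construct a Galois extension $M$ of $K(u)$, defined over $\bar\FF_p$, whose completion above each branch point contains that of $L$. Recall that $K((u))$ has only one extension of each degree prime to $p$.

In case (a), put the branch points at $0,1,\infty$, and take $M=K(u^{1/e},(u-1)^{1/e})$ with $e=m_1m_2m_3$.

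In case (b), put the tame point, of index $a$, at $u=0$ and the wild point, of type $(q,m)$, at $u=\infty$. Since $V$ has dimension one, we can scale $z$ so that $V=\FF_q$. With $h=z^q-z$, the field of invariants in $K((1/z))$ is $K((h^{-m}))$. After scaling $u$, we thus have $u\in h^m(1+h^{-m}K[[h^{-m}]])$. Taking an $m$-th root gives $u=(h+\delta)^m$ with $\delta\in K[[1/z]]$. By Hensel's lemma, $\delta=\rho^q-\rho$ with $\rho\in K[[1/z]]$. Then $w=z+\rho$ satisfies
$$(w^q-w)^m=u,\qquad K((1/w))=K((1/z)),$$
and we take $M=K(w,u^{1/a})$.

In both cases $LM/M$ is unramified. By invariance of the fundamental group, the curve with function field $LM$ is defined over $\bar\FF_p$. So are all its automorphisms, since its genus is at least $2$, and hence so is its quotient $X$. But then $X$ has good reduction, contrary to (M2).
\end{proof}

We now read (\ref{hurwitz}) modulo the ring $\ZZ_{(p)}$ of $p$-integral rational numbers. Put $\nu=-2n$ if $p\mid n$, and $\nu=n+1$ otherwise. Then $|\nu|\leq 2n$ and $\phi(n)-2/\nu\in\ZZ_{(p)}$, so
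\begin{equation}\label{padic}
\frac2\nu+\sum_i\frac{2}{q_im_i}\in\ZZ_{(p)} .
\end{equation}
In particular, \emph{if some $q_i$ exceeds $2$ and all the other $q_j$, then it is the exact power of $p$ dividing $\nu$.}

\smallskip

\emph{Case \textup{(b)} is impossible.} With $(q,m)$ and $a$ as above, (\ref{hurwitz}) becomes
$$\frac1m-\frac1a=\phi(n)+\frac2{qm},$$
so $a>m$. By the lemma, $q$ is not prime and $q\geq(m+1)^2\geq 4m$. Hence $\nu=qs$ with $s$ an integer prime to $p$, and (\ref{padic}) says that $q\mid 2(m+s)$. Thus either $s=-m$ or $|m+s|\geq 2m$. In both cases $|s|\geq m$, so $qm\leq 2n$ and $\phi(n)<1/n\leq 2/(qm)$. This gives
\begin{equation}\label{squeeze}
\frac1{m(m+1)}\leq\frac1m-\frac1a<\frac4{qm}.
\end{equation}
So $(m+1)^2\leq q<4(m+1)$, which leaves $(q,m)=(4,1)$ and $(9,2)$. In the first case $p=2$ and $a\geq3$, so $\phi(n)=\frac12-\frac1a\geq\frac16$, which is excluded for $p=2$. In the second case $p=3$, so $a\geq 4$, which violates (\ref{squeeze}).

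\smallskip

\emph{Cases \textup{(c)} and \textup{(d)}.} Here (\ref{hurwitz}) becomes
$$\phi(n)=\sum_{q_i>2}r_i\,\phi(q_i-1),\qquad r_i=\frac{q_i-1}{m_i}\in\ZZ_{>0}.$$
Each $q_i$ in this sum satisfies $\phi(q_i-1)\leq\phi(n)$, and hence $q_i\geq n+1$, as $n\neq3$. If two of them were different, the larger would be at least $2n+2$ and would divide $\nu$, which is impossible. So they have a common value $q$, and with $r=\sum r_i$ we get
$$(n-1)\,q\,(q-1)=r\,(q-2)\,n\,(n+1).$$
It follows that $q-2$ divides $2(n-1)$. Since $q-2\geq n-1$, either $q=2n$ or $q=n+1$. The first option gives $p=2$ and $2n-1=r(n+1)$, hence the excluded pair $(n,p)=(2,2)$. Therefore $q=n+1$ and $r=1$, so there is a point of type $(q,q-1)$.
\end{proof}

\begin{remark}
The Hurwitz formula by itself does not rule out case (b): one solution is $(q,m,a,n)=(11,2,3,11)$. The dimension condition in the lemma is also visible in the lists of \cite{PV}, \S 3. The lemma is all that is needed in place of those lists.
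\end{remark}

The second step produces the equation. It makes no use of (M2).

\begin{proposition}\label{prop2}
Let $q=p^t>2$. Let $X$ be a smooth projective curve of genus $(q-1)^2$ over $k$, and $A$ a group of $2q^2(q-1)$ automorphisms of $X$ over $k$. If \textup{(M1)} holds and some point $P$ has type $(q,q-1)$, then $X$ is isomorphic over $k$ to $X_{t,c}$ for some $c\in k^*$.
\end{proposition}

\begin{proof}
Write $A_P=E\sd C$, with $|E|=q$ and $C$ cyclic of order $q-1$. The non-trivial elements of $E$ are conjugate under $C$, so they all have the same number $f\geq1$ of fixed points on $X$. For a subgroup $H\subseteq E$, let $g_H$ be the genus of $H\backslash X$. By (M1), the Hurwitz formula for $H$ is
$$q(q-2)=|H|\,(g_H-1)+f\,(|H|-1).$$
For $H=E$ this reads $q(q-1)=q\,g_E+f(q-1)$. So $q\mid f$, which forces $f=q$ and $g_E=0$. For $H$ of index $d$ in $E$, the formula now gives
$$g_H=(d-1)(q-1).$$
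Take $H=E\cap E'$, where $E'\neq E$ is a conjugate of $E$. Then $K(X)^H$ is the compositum of the rational fields $K(X)^E$ and $K(X)^{E'}$, so $g_H\leq(d-1)^2$ by Riemann's inequality. As $d>1$, we find $d=q$. Thus \emph{distinct conjugates of $E$ intersect trivially.}

The orbit $A\cdot P$ has $2q$ points. For each point $R$ in it, the unique Sylow $p$-subgroup $E_R$ of $A_R$ is a conjugate of $E$. By what we just proved, $E$ acts freely on the set of $R$ with $E_R\neq E$. So the number of $R$ with $E_R=E$ is a positive multiple of $q$. It is at most $f=q$, hence equal to $q$. Therefore $E$ has exactly two conjugates, $E$ and $E'$. They have the same normalizer, namely the kernel of the action of $A$ on $\{E,E'\}$. Hence $EE'=E\times E'$, and $C$ normalizes both factors.

We now work over $k$. The group $E'C$ acts faithfully on the genus zero curve $E\backslash X$. There the $p$-group $E'$ has a unique fixed point, which $C$ fixes too. This point is Galois invariant, and it is separable over $k$ because $C$ is non-trivial of order prime to $p$. So it is $k$-rational, and $k(X)^E=k(x)$ for a function $x$ with its pole there. The group $E'C$ acts on $x$ by affine maps over $k$, with $q$ translations and $q-1$ multipliers. After an affine change of $x$, therefore, $C$ acts through multiplication by $\FF_q^*$, and $E'$ through translation by $\FF_q$. In the same way $k(X)^{E'}=k(y)$, where $C$ acts on $y$ through multiplication by $\FF_q^*$, and $E$ through translation by $\FF_q$. Since $E\cap E'=\{1\}$, we have $k(X)=k(x,y)$.

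Both $\xi=x^q-x$ and $\eta=y^q-y$ are coordinates on the line $EE'\backslash X$, and each has its zero and its pole at the two fixed points of $C$. Their poles are different. Indeed, $P$ is a pole of $y$, because $E$ fixes $P$. It is not a pole of $x$, because $E'$ does not preserve the orbit $E\cdot P=\{P\}$. Hence $\xi\eta$ is a constant $c\in k^*$, which is equation (\ref{asm}).
\end{proof}

To finish the proof of the theorem, it remains to see that $|c|<1$. The function $z=\sum_{i=0}^{t-1}(x+y)^{p^i}$ satisfies $z^p-z=\xi+\eta$, so $X$ dominates the curve
$$Y\ :\ z^p-z=\xi+c/\xi .$$
Suppose that $|c|\geq1$. If $p=2$, then $w=\xi z$ turns $Y$ into the elliptic curve $w^2+\xi w=\xi^3+c\xi$. Its $j$-invariant $c^{-2}$ is integral, so it has good reduction over $K$. If $p\neq2$, choose $b\in K$ with $b^4=c$ and substitute $\xi=b^2+bw$. After a translation of $z$, the equation becomes
$$z^p-z=\frac{w^2}{1+w/b},$$
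whose reduction has genus $p-1$ if $|b|=1$, and genus $(p-1)/2$ if $|b|>1$. In every case (M2) is contradicted. \qed

\begin{remark}\label{counter}
For $g=9$ and any $p$, and for $g=4$ and $p\neq3$, there is a Mumford curve with exactly $F(g)$ automorphisms that is not of the form (\ref{asm}). The examples come from the amalgam $N_0=D_3\ast_{\ZZ/2}D_2$ of the dihedral groups of orders $6$ and $4$. This is a known source of curves with $12(g-1)$ automorphisms (\cite{Err}; \cite{PV}, \S 8), and we include the verification only to account for the hypotheses of the theorem.

Let $D_3\subset PGL(2,k)$ be the group permuting $0,1,\infty$, and $v_0$ the vertex of the Bruhat-Tits tree defined by these three points. For $\lambda\in k$ with $|\lambda|>1$, the involution $\tau(z)=(z+\lambda)/(2z-1)$ commutes with $z\mapsto1-z$, and the two generate a group $D_2$. Since $\tau$ maps $\{|z|\leq1\}$ into $\{|z|>1\}$, the segment $[v_0,\tau v_0]$ leaves $v_0$ in the direction of $\infty$. Its three $D_3$-translates thus leave $v_0$ in different directions. So the trivalent tree $T$ of the amalgam $N_0$ maps to the Bruhat-Tits tree without folding, hence embeds in it, and $N_0$ is realized as a discontinuous group.

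Let $\mathcal G$ be a finite connected trivalent graph, and $G\subseteq\Aut(\mathcal G)$ a group that is transitive on oriented edges, with vertex stabilizer $D_3$ and edge stabilizer $D_2$. Passing to the universal cover gives $\mathcal G=\Gamma\backslash T$ and $G=N_0/\Gamma$ for a Schottky group $\Gamma$. Its normalizer $N$ acts faithfully on $T$, so the corresponding Mumford curve satisfies $G\subseteq\Aut(X)\subseteq\Aut(\mathcal G)$.

For $g=9$, take the M\"obius-Kantor graph, with vertices $a_i,b_i$ and edges $a_ia_{i+1}$, $a_ib_i$, $b_ib_{i+3}$ for $i\in\ZZ/8$. Its full group $G$ has order $96=F(9)$ and is transitive on oriented edges (\cite{FGW}). The involutions $(a_i,b_i)\mapsto(a_{-i},b_{-i})$ and $(a_i,b_i)\mapsto(b_{3i},a_{3i})$ show that the stabilizers are $D_3$ and $D_2$. So $\Aut(X)=G$ and $N=N_0$. Point stabilizers lift to finite subgroups of $N_0$, and hence have order at most $6$. A curve (\ref{asm}) of genus $9$, however, has $q=4$ and a point fixed by a group of order $12$.

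For $g=4$, take the complete bipartite graph $K_{3,3}$, whose full group has order $72$. Let $G$ be generated by the exchange of the two parts and the pairs of permutations of equal sign. It has order $36=F(4)$ and the required stabilizers. If $\Aut(X)$ had order $72$, then $N$ would contain an involution that commutes with $D_3$ and fixes $v_0$ and its three neighbours in $T$. This involution would reduce to the identity, forcing $p=2$. But then $PGL(2,k)$ has no element of order $6$, a contradiction. So $X$ has exactly $36$ automorphisms, whereas (\ref{asm}) has genus $4$ only for $p=3$.
\end{remark}

\end{document}
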